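\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mas}{\operatorname{mas}}

\title[Inapproximability of the Frobenius number]{On the inapproximability of the Frobenius number and the semigroups of Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is NP--hard to approximate the Frobenius number of a system of integers within any constant factor. Then we turn to the semigroups which L\'aszl\'o and N\'emethi associated with Seifert rational homology spheres. Their Frobenius number is NP--hard as well, but it can be approximated essentially within a factor $2$, and under the Unique Games Conjecture this factor is optimal. When the generic orbit is null--homologous, we determine the minimal generators in terms of the Seifert invariants. Already in this case the smallest generator, which is the central coefficient of Artin's fundamental cycle, is NP--hard to approximate within any constant factor.
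\end{abstract}

\maketitle

\section{Introduction}

The Diophantine Frobenius problem calls for a formula for the largest integer missing from a numerical semigroup. Computing this number exactly is known to be hard, and a large part of the literature is devoted to upper and lower bounds instead. One might hope that some efficiently computable bound always has the right order of magnitude.

Our main result rules this out. \emph{For every constant $C$ it is NP--hard to approximate the Frobenius number within the factor $C$} (Theorem \ref{thm:main}). Under a slightly stronger standard hypothesis the factor can grow like $\log\log n$, where $n$ is the number of generators. We know of no earlier result of this kind for the Frobenius number.

In \cite{LN} L\'aszl\'o and N\'emethi approached the problem through surface singularities. With a negative definite Seifert rational homology sphere $M$ they associated a numerical semigroup $\cS_M$, which was studied further in \cite{BL,BLN}. For integral homology spheres they found its generators and its Frobenius number $\gamma+\alpha$ (see \ref{ss:not} for the notation). In general their formula for the Frobenius number contains a term given by a Laufer computation sequence, for which no closed expression is known. They also asked for the minimal generators in terms of the Seifert invariants \cite[Question 2]{LN}.

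We treat these problems in the class closest to the integral homology spheres, where the generic $S^1$--orbit is null--homologous. For this class we answer the question on the generators (Theorem \ref{thm:gen}). We show that $\gamma+\alpha$ is still within a factor $2$ of the Frobenius number, while the Laufer term is NP--hard. Under the Unique Games Conjecture, no formula computable in polynomial time improves the factor $2$ unless P$=$NP (Theorem \ref{thm:frobS}). The smallest generator, and with it the fundamental cycle, is NP--hard to approximate within any constant (Theorem \ref{thm:mult}). Finally, for general $M$ it is coNP--hard to decide whether $\cS_M$ is symmetric (Theorem \ref{thm:sym}).

We do not describe the generators for general $M$, nor do we find the exact threshold of approximability in the classical problem; see Section \ref{s:prob}.

\section{The Diophantine Frobenius problem and its approximation}

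\subsection{}
For relatively prime integers $2\leq a_1<\dots<a_n$, written in binary, let $G=G(a_1,\dots,a_n)$ be the semigroup they generate and $f_G$ its Frobenius number. For $m\in G\setminus\{0\}$ the Ap\'ery set $Ap(G,m)$ consists of the smallest elements of $G$ in the residue classes modulo $m$. Thus $f_G=\max Ap(G,m)-m$.

Curtis \cite{Cur} showed that no finite set of algebraic formulae gives $f_G$, even for $n=3$. For fixed $n$ Kannan \cite{Kan} computes $f_G$ in polynomial time. For variable $n$ the exact computation is NP--hard by Ram\'irez Alfons\'in \cite{RA}; see also Matsubara \cite{Mat}, and the monograph \cite{RAbook} for the known bounds.

An algorithm \emph{approximates} a positive quantity $f$ \emph{within the factor $C$} if it returns a number in $[f,Cf]$. We write $\log$ for the logarithm in base $2$.

\begin{thm}\label{thm:main}
(a) For every constant $C\geq 1$ it is NP--hard to approximate $f_{G(a_1,\dots,a_n)}$ within the factor $C$.

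(b) If $f_{G(a_1,\dots,a_n)}$ can be approximated in polynomial time within the factor $\max\{1,\frac1{40}\log\log n\}$, then every problem in NP can be solved in time $2^{O(\log^4\lambda)}$ on inputs of length $\lambda$.

Both statements hold under the restriction $a_n<2a_1$.
\end{thm}

The number of gaps of $G$ lies between $f_G/2$ and $f_G$, so part (a) holds for it too.

The proof encodes covers by small sets in a semigroup. Guruswami, Micciancio and Regev \cite{GMR} used the same idea for the covering radius of linear codes. Here the Chinese Remainder Theorem supplies the coordinates.

\subsection{Semigroups associated with set systems}
Let $\mathcal U$ be a family of subsets which covers $\{1,\dots,r\}$, and let $\kappa$ be the least number of its members needed for a cover. Let $p_1<\dots<p_r$ be the first $r$ primes and $m:=p_1\cdots p_r$. For $x\in\Z$ set $\supp(x):=\{j:p_j\nmid x\}$. Define $G_{\mathcal U}$ as the semigroup generated by $m$ and by the integers
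\begin{equation}\label{eq:gens}
m+x,\qquad\mbox{where } 0<x<m \mbox{ and } \supp(x)\subset U \mbox{ for some } U\in\mathcal U.
\end{equation}
For a given $U$ these $x$ are the multiples of $\prod_{j\notin U}p_j$. Hence, if all the sets have at most $B$ elements, there are at most $|\mathcal U|\,p_r^B$ generators, and they can be listed in time polynomial in this bound.

\begin{lemma}\label{lem:cover}
$G_{\mathcal U}$ is a numerical semigroup, and $(\kappa-1)m<f_{G_{\mathcal U}}<(2\kappa-1)m$.
\end{lemma}

\begin{proof}
Partition $\{1,\dots,r\}$ into $\kappa$ parts, each contained in a member of $\mathcal U$. By the Chinese Remainder Theorem every residue modulo $m$ is a sum of $\kappa$ residues supported in these parts. Therefore it is represented by a sum of at most $\kappa$ generators (\ref{eq:gens}), and this sum is less than $2\kappa m$.

Conversely, write an element of $G_{\mathcal U}$ congruent to $1$ as a sum of generators. No $p_j$ divides all the summands, so the supports of the summands of type (\ref{eq:gens}) cover $\{1,\dots,r\}$. There are at least $\kappa$ such summands, hence the element exceeds $\kappa m$. Thus $\kappa m<\max Ap(G_{\mathcal U},m)<2\kappa m$.
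\end{proof}

\subsection{Label covers}\label{ss:LC}
A \emph{label cover instance} consists of a bipartite graph with vertex set $V=V_1\sqcup V_2$ and edge set $\mathcal E$, two finite sets of labels $\Sigma_1,\Sigma_2$, and a map $\pi_\epsilon:\Sigma_1\to\Sigma_2$ for each edge $\epsilon$. A labelling assigns an element $a_v\in\Sigma_i$ to each $v\in V_i$. It satisfies the edge $\epsilon=(v,w)$ if $\pi_\epsilon(a_v)=a_w$.

We use the following standard combination of the PCP theorem \cite{AS,ALMSS} with Raz's parallel repetition theorem \cite{Raz}. See \cite{Fei} for the bounded degrees; the degrees on the two sides are made equal by replicating vertices.

\begin{thm}\label{thm:LC}
There are constants $c_0,c_1>0$ with the following property. For any integer $u\geq1$, a $3$--CNF formula of length $\lambda$ can be transformed in time $\lambda^{O(u)}$ into a label cover instance such that:
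\begin{itemize}
\item[(i)] the graph is regular, and its degree, $|\Sigma_1|$ and $|\Sigma_2|$ are at most $c_1^u$;
\item[(ii)] if the formula is satisfiable, then some labelling satisfies all the edges;
\item[(iii)] otherwise no labelling satisfies more than $2^{-c_0u}|\mathcal E|$ edges.
\end{itemize}
\end{thm}

\subsection{The proof of Theorem \ref{thm:main}}
We apply the set cover construction of Lund and Yannakakis \cite{LY}, keeping track of the size of the sets as in Trevisan \cite{Tre}.

\subsubsection{The set system}
Let $t\geq 8$ be a large integer. Take the least $u$ with $2^{-c_0u}<2/t^2$, and apply Theorem \ref{thm:LC} to a formula of length $\lambda$. Then $u=O(\log t)$ and $c_1^u=t^{O(1)}$.

We need a set $\Omega$ of functions $\Sigma_2\to\{0,1\}$ which realizes every prescription of values on at most $t$ labels. There are at most $(2|\Sigma_2|+1)^t$ prescriptions, and a random function realizes each with probability at least $2^{-t}$. Hence some function realizes at least a fraction $2^{-t}$ of any given collection of them. Choosing greedily, we find such an $\Omega$ with $|\Omega|\leq 2^tt^{O(1)}$, in time $\exp(t^{O(1)})$.

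The ground set is $\mathcal E\times\Omega$. The family $\mathcal U$ consists of the sets
\begin{align*}
U_{v,a}&:=\{(\epsilon,\xi)\,:\, v\in\epsilon,\ \xi(\pi_\epsilon(a))=1\} && (v\in V_1,\ a\in\Sigma_1),\\
U_{w,b}&:=\{(\epsilon,\xi)\,:\, w\in\epsilon,\ \xi(b)=0\} && (w\in V_2,\ b\in\Sigma_2).
\end{align*}
They cover the ground set. For large $t$ each has at most $B:=4^t$ elements.

\subsubsection{The two cases}
If the formula is satisfiable, the sets $U_{v,a_v}$ ($v\in V$) of a labelling as in (ii) form a cover. Hence $\kappa\leq|V|$.

Assume next that some cover has at most $t|V|/4$ members. For $v\in V$ let $A_v$ be the set of labels $a$ for which $U_{v,a}$ is used. Since the graph is regular, the average of $|A_v|+|A_w|$ over the edges $(v,w)$ is at most $t/2$. So at least half of the edges satisfy $|A_v|+|A_w|\leq t$.

For such an edge $\epsilon$ we have $\pi_\epsilon(A_v)\cap A_w\neq\emptyset$. Indeed, otherwise some $\xi\in\Omega$ is $0$ on $\pi_\epsilon(A_v)$ and $1$ on $A_w$, and $(\epsilon,\xi)$ is not covered. Now label each $v$ by a random element of $A_v$, or arbitrarily if $A_v=\emptyset$. Each of these edges is satisfied with probability at least $1/(|A_v||A_w|)\geq4/t^2$. Thus some labelling satisfies at least $2|\mathcal E|/t^2$ edges, and by (iii) the formula is satisfiable.

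By Lemma \ref{lem:cover} we conclude that
\begin{equation}\label{eq:gap}
\begin{cases}
f_{G_{\mathcal U}}<(2|V|-1)m & \mbox{if the formula is satisfiable,}\\
f_{G_{\mathcal U}}>(t|V|/4-1)m\geq \frac t8\,(2|V|-1)m & \mbox{otherwise.}
\end{cases}
\end{equation}
An approximation within the factor $t/8$ distinguishes the two cases.

\subsubsection{The size of the semigroup}
Both $r=|\mathcal E||\Omega|$ and $|\mathcal U|$ are at most $4^t\lambda^{O(u)}$, and $p_r=O(r\log r)$. If $t\geq 8C$ is a constant, then $|\mathcal U|\,p_r^B$ is polynomial in $\lambda$. This proves (a).

For (b) take $t=\lfloor\log\log\lambda\rfloor$. Then $B\leq\log^2\lambda$, so for large $\lambda$
$$\log n\leq \log(|\mathcal U|\,p_r^B)=O(u\log^3\lambda)\leq\log^4\lambda .$$
The construction takes time $2^{O(\log^4\lambda)}$, and $\frac1{40}\log\log n\leq\frac1{10}\log\log\lambda\leq t/8$. Hence (\ref{eq:gap}) applies again. In both cases all the generators lie in $[m,2m)$. \qed

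\begin{remark}\label{rem:barrier}
Unless NP$=$coNP, a gap as in (\ref{eq:gap}) cannot be NP--hard once it exceeds a suitable multiple of $n^{5/2}$.

Indeed, whenever $\gcd(a_1,\dots,a_k)=1$ set $\mu_k:=f_{G(a_1,\dots,a_k)}+a_1+\dots+a_k$. The $a_i$ with $a_i\leq f_G+a_1$ already generate $G$, and $a_1\leq 2f_G$. Hence
$$f_G\leq\min_k\mu_k\leq(3n+1)f_G .$$
By \cite{Kan}, $\mu_k$ is the covering radius of a lattice of rank $k-1$ with respect to a simplex. In the metric which makes the simplex regular, it is determined up to a factor $k-1$ by the Euclidean covering radius. Approximating the latter within $\sqrt{k}$ is in NP$\,\cap\,$coNP \cite{GMR}.
\end{remark}

\section{Semigroups of Seifert rational homology spheres}

\subsection{Notations and preliminaries}\label{ss:not}
We follow \cite[\S3]{LN}. Let $M$ be the Seifert rational homology sphere with normalized Seifert invariants $(-b_0;(\alpha_i,\omega_i)_{i=1}^d)$. Here $d\geq3$, $0<\omega_i<\alpha_i$ and $\gcd(\alpha_i,\omega_i)=1$. We assume that $e:=-b_0+\sum_i\omega_i/\alpha_i<0$. Then $M$ is the link of a weighted homogeneous surface singularity. Its resolution graph is star--shaped with central curve $E_0$, and the $i$-th leg has fewer than $\alpha_i$ vertices. Set
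$$\alpha:=\mathrm{lcm}(\alpha_1,\dots,\alpha_d),\qquad \mathfrak o:=\alpha|e|,\qquad \gamma:=\frac1{|e|}\Big(d-2-\sum_i\frac1{\alpha_i}\Big).$$
The integer $\mathfrak o$ is the order of the generic $S^1$--orbit in $H_1(M,\Z)$.

By Pinkham \cite{Pin}, the degrees of the nonzero homogeneous functions on the singularity form the semigroup $\cS_M=\{\ell\in\Z:N(\ell)\geq0\}$, where
\begin{equation}\label{eq:N}
N(\ell):=b_0\ell-\sum_i\Big\lceil\frac{\ell\omega_i}{\alpha_i}\Big\rceil=|e|\ell-\sum_i\Big\{-\frac{\ell\omega_i}{\alpha_i}\Big\}
\end{equation}
and $\{\cdot\}$ is the fractional part. In particular, membership in $\cS_M$ can be tested in polynomial time, and every gap is less than $d/|e|$. Whenever we speak of $f_{\cS_M}$ we assume that $\cS_M\neq\N$.

\subsection{The minimal generators in the case $\mathfrak o=1$}
For $x\in\Z/\alpha\Z$ let $\rho_i(x)\in\{0,\dots,\alpha_i-1\}$ be the residue of $-\omega_ix$ modulo $\alpha_i$. Put
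$$\rho(x):=(\rho_i(x))_{i=1}^d,\qquad w(x):=\sum_i\frac{\alpha}{\alpha_i}\,\rho_i(x).$$
The map $\rho$ is injective. We order its image $\mathcal R$ coordinatewise.

\begin{thm}\label{thm:gen}
Assume that $\mathfrak o=1$.

(a) $Ap(\cS_M,\alpha)=\{w(x):x\in\Z/\alpha\Z\}$.

(b) The minimal generators of $\cS_M$ different from $\alpha$ are the integers $w(x)$ for which $\rho(x)$ is minimal in $\mathcal R\setminus\{0\}$. The integer $\alpha$ is a minimal generator if and only if each $\alpha_i$ divides the least common multiple of the others.

(c) $\cS_M$ has $(\gamma+\alpha+1)/2$ gaps, and $(\gamma+\alpha+1)/2\leq f_{\cS_M}\leq\gamma+\alpha$.
\end{thm}

\begin{proof}
(a) Since $|e|=1/\alpha$, identity (\ref{eq:N}) reads as $\alpha N(\ell)=\ell-w(\ell)$. Hence $w(\ell)\equiv\ell$ modulo $\alpha$, and $\ell\in\cS_M$ exactly when $\ell\geq w(\ell)$.

(b) The minimal generators different from $\alpha$ lie in the Ap\'ery set, and so does every summand of an element of this set. One has $\rho(y)+\rho(z)\geq\rho(y+z)$. Equality holds if and only if $\rho(y)\leq\rho(y+z)$, and it is equivalent to $w(y)+w(z)=w(y+z)$. This gives the first statement.

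A decomposition of $\alpha$ must have the form $w(y)+w(-y)$ with $y\neq0$. This sum is $\alpha$ times the number of nonzero entries of $\rho(y)$. A vector in $\mathcal R$ whose only nonzero entry is the $i$-th exists if and only if $\alpha_i$ does not divide the least common multiple of the others.

(c) Each $\rho_i$ takes its values equally often. Hence the mean of $w$ is $\frac\alpha2\sum_i(1-1/\alpha_i)=\gamma/2+\alpha$, and its maximum is at most $\gamma+2\alpha$. The number of gaps is this mean minus $(\alpha-1)/2$, and it does not exceed $f_{\cS_M}=\max w-\alpha$.
\end{proof}

A formula for the number of gaps for arbitrary $\mathfrak o$ is given in \cite{BLN}. The upper bound in (c) is contained in \cite{LN}.

\begin{example}
For an integral homology sphere $\mathcal R$ is the full box, and we recover the generators $\alpha/\alpha_i$ found in \cite{LN}. For $(-1;(5,1),(5,1),(5,2))$ the nonzero vectors are $(1,1,2)$, $(2,2,4)$, $(3,3,1)$ and $(4,4,3)$. The first and the third are minimal, so $\cS_M=G(4,5,7)$. Here $f_{\cS_M}=6$ and $\gamma+\alpha=7$.
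\end{example}

\subsection{Seifert manifolds associated with linear forms}
Let $\{p_j\}_j$ be finitely many distinct primes, and set $Y:=\bigoplus_j\frac1{p_j}\Z/\Z$. Let $L_1,\dots,L_d$ ($d\geq3$) be nonzero integral linear forms in the variables $y_j$, with repetitions allowed. Assume that their coefficients are smaller in absolute value than all the primes. Define
$$\Phi:Y\to\mathbb Q,\qquad \Phi(y):=\sum_{i=1}^d\{L_i(y)\}.$$

\begin{lemma}\label{lem:real}
Write $\sum_iL_i=\sum_jc_jy_j$, and assume that $p_j\nmid c_j$ for every $j$. Then one can construct in polynomial time the Seifert invariants of a manifold $M$ with $\mathfrak o=1$ and $\alpha=\prod_jp_j$, such that
$$Ap(\cS_M,\alpha)=\{\alpha\Phi(y):y\in Y\}.$$
Moreover, $\alpha_i$ is the product of those $p_j$ for which $y_j$ occurs in $L_i$.
\end{lemma}

\begin{proof}
The map $\sum_iL_i:Y\to\frac1\alpha\Z/\Z$ is an isomorphism. Let $y^*$ be the preimage of $1/\alpha$; it generates $Y$. Write $-L_i(y^*)\equiv\omega_i/\alpha_i$ modulo $\Z$, in lowest terms and with $0\leq\omega_i<\alpha_i$. Then $\alpha_i$ is the stated product, so $\omega_i\neq0$, and the least common multiple of the $\alpha_i$ is $\alpha$.

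The number $b_0:=1/\alpha+\sum_i\omega_i/\alpha_i$ is an integer, and these Seifert invariants give $e=-1/\alpha$. Finally $w(x)=\alpha\Phi(xy^*)$, and Theorem \ref{thm:gen}(a) applies.
\end{proof}

In our applications each form involves boundedly many variables, and the primes are polynomially bounded. Hence the whole plumbing graph of $M$ has polynomial size.

\section{The Frobenius number of $\cS_M$}

\subsection{Approximation from below}
In contrast with Theorem \ref{thm:main}, a constant factor is attainable for every $M$, because membership in $\cS_M$ is easy to test.

\begin{prop}\label{prop:two}
For any fixed $0<\varepsilon<1/2$ a randomized polynomial time algorithm finds, with probability at least $2/3$, a gap of $\cS_M$ which is at least $(1/2-\varepsilon)f_{\cS_M}$.
\end{prop}

\begin{proof}
Test all the integers in $[1,1/\varepsilon]$. For each $j\geq0$ with $2^j\leq2d/|e|$, test also $\lceil8/\varepsilon\rceil$ random integers of $[1,2^j]$. Return the largest gap found.

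Set $f:=f_{\cS_M}$. If $\varepsilon f<1$ we find $f$ itself. Otherwise the interval $[(1/2-\varepsilon)f,(1/2+\varepsilon)f]$ contains at least $\varepsilon f$ integers. At least half of them are gaps, since $\ell$ and $f-\ell$ cannot both be in $\cS_M$. For the $j$ with $f\leq2^j<2f$, each sample hits one of these gaps with probability at least $\varepsilon/4$.
\end{proof}

\subsection{Acyclic subgraphs}
Let $D$ be a directed graph on $\{1,\dots,r\}$ with set of arcs $A\neq\emptyset$. Multiple arcs are allowed, loops are not. Denote by $\mas(D)$ the largest number of arcs in an acyclic subgraph. Computing $\mas(D)$ is NP--hard \cite{Karp}. Approximating it within any constant factor less than $15/14$ is NP--hard too \cite{AMW}. If the Unique Games Conjecture holds, the same is true for any constant factor less than $2$ \cite{GHMRC}. For a different use of acyclic subgraphs in a related lattice problem see \cite{PP}.

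\begin{thm}\label{thm:frobS}
Consider the manifolds $M$ with $\mathfrak o=1$, given by their plumbing graphs.

(a) Deciding whether $f_{\cS_M}\geq m$, for a given integer $m$, is NP--complete.

(b) Approximating $f_{\cS_M}$ within a constant factor less than $15/14$ is NP--hard.

(c) $\gamma+\alpha$ approximates $f_{\cS_M}$ within the factor $2$. Under the Unique Games Conjecture, approximation within any smaller constant factor is NP--hard.
\end{thm}

\begin{proof}
Fix $D$ and an integer $k\geq2$, and set $P:=4rk|A|$. Let $p_1,\dots,p_r$ be the first $r$ primes which are at least $P$. Take the forms $y_1,\dots,y_r$, and $k$ copies of $y_j-y_i$ for every arc $(i,j)$. The coefficients of their sum are congruent to $1$ modulo $k$ and less than $P$ in absolute value. So Lemma \ref{lem:real} applies and gives a manifold $M$ with $f_{\cS_M}=\alpha(\max\Phi-1)$. We claim that
\begin{equation}\label{eq:mas}
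k\mas(D)-2\leq f_{\cS_M}/\alpha\leq k\mas(D)+r .
\end{equation}

For real numbers $a,b,c$ the expression $\{b-a\}-\{b-c\}+\{a-c\}$ is $1$ if $\{b-c\}<\{a-c\}$, and $0$ otherwise. Integrating over $c$ we get
$$\sum_{(i,j)\in A}\{y_j-y_i\}=\int_0^1\#\big\{(i,j)\in A\,:\,\{y_j-c\}<\{y_i-c\}\big\}\,dc .$$
For each $c$ the arcs counted form an acyclic subgraph. This proves the upper bound.

For the lower bound choose a permutation $\sigma$ such that $\sigma(j)<\sigma(i)$ for $\mas(D)$ arcs $(i,j)$. Pick $y_j\in\frac1{p_j}\Z$ in the interval $[2\sigma(j)/P,(2\sigma(j)+1)/P)$. For these arcs $-2r/P<y_j-y_i<0$. Hence
$$\Phi(y)\geq k\mas(D)(1-2r/P)\geq k\mas(D)-1/2,$$
and (\ref{eq:mas}) follows.

If $k=r+3$, then $\mas(D)\geq q$ if and only if $f_{\cS_M}\geq\alpha(kq-2)$. The problem in (a) lies in NP, since a gap $\ell\geq m$ is a certificate. This proves (a).

If $z\in[f_{\cS_M},Cf_{\cS_M}]$, then by (\ref{eq:mas}) the number $(z/\alpha+2)/k$ approximates $\mas(D)$ within the factor $C+(Cr+2)/k$. Taking for $k$ a large constant multiple of $r$ we obtain the hardness in (b) and (c). The first statement of (c) is Theorem \ref{thm:gen}(c).
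\end{proof}

Let $s$ be the $E_0$--coefficient of the minimal anti--nef cycle $s_{[Z_K]}$ in the class of the anti--canonical cycle. For $\mathfrak o=1$ one has $f_{\cS_M}=\gamma+\alpha-s$ by \cite[\S6]{LN}. This explains the lack of a closed formula for $s$ pointed out in \cite[\S5]{LN}.

\begin{cor}
Unless P$=$NP, the number $s$ cannot be computed in polynomial time from the plumbing graph, even when $\mathfrak o=1$.
\end{cor}

\section{The smallest generator and the fundamental cycle}

\subsection{}
Let $m_M$ be the smallest positive element of $\cS_M$. It is the $E_0$--coefficient of Artin's fundamental cycle $Z_{min}$, the minimal nonzero integral anti--nef cycle.

Indeed, among the integral cycles with $E_0$--coefficient $\ell$ which are anti--nef along the legs there is a minimal one, $x(\ell)$, and $(x(\ell),E_0)=-N(\ell)$ \cite[\S5]{LN}. Increasing the coefficients on the legs cannot decrease the intersection with $E_0$. So an integral anti--nef cycle with $E_0$--coefficient $\ell$ exists if and only if $N(\ell)\geq0$.

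By (\ref{eq:N}), finding $m_M$ is a problem of one--sided simultaneous Diophantine approximation. Eisenbrand and Rothvo\ss\ \cite{ER} proved hardness for closely related problems with rational numbers written in binary. In the next theorem the denominators are polynomially bounded and $\mathfrak o=1$.

\begin{thm}\label{thm:mult}
For every constant $C\geq1$ it is NP--hard to approximate $m_M$ within the factor $C$, even for manifolds with $\mathfrak o=1$ given by their plumbing graphs.
\end{thm}

\subsection{The proof of Theorem \ref{thm:mult}}
\subsubsection{The construction}
Fix an integer $t\geq2C$, and apply Theorem \ref{thm:LC} with a constant $u$ such that $2^{-c_0u}<1/t$. Introduce a variable $y_0$, and a variable $y_{v,a}$ for each vertex $v$ and each of its labels $a$. Let $r$ be the total number of variables. Let $\mathcal L$ be the list of the forms
\begin{equation}\label{eq:Lambda}
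\sum_ay_{v,a}-y_0\quad(v\in V),\qquad
\sum_{a:\,\pi_\epsilon(a)=b}y_{v,a}-y_{w,b}\quad(\epsilon=(v,w)\in\mathcal E,\ b\in\Sigma_2).
\end{equation}
As forms $L_i$ we take all the $y_{v,a}$, then $2r$ copies of $y_0$, and finally $y_0+2t\Lambda$ and $y_0-2t\Lambda$ for every $\Lambda\in\mathcal L$. Each involves boundedly many variables. Their sum is
\begin{equation}\label{eq:sum}
Wy_0+\sum_{v,a}y_{v,a},\qquad W:=2r+2|\mathcal L|.
\end{equation}

Set $\eta:=1/(4tW)$. By Chebyshev's estimate there is a polynomially bounded $P_0>6t^2W$ such that $[P_0,2P_0]$ contains at least $r/\eta$ primes. Dividing this interval into $1/\eta$ equal parts, we find $P\geq P_0$ and $r$ distinct primes $p_j\in[P,(1+\eta)P]$, one for each variable. Let $M$ be the manifold given by Lemma \ref{lem:real}. Then
$$m_M=\alpha\cdot\min\Big\{1,\ \min_{y\neq0}\Phi(y)\Big\}.$$

We represent $y\in Y$ by the real numbers $y_j=k_j/p_j$ with $0\leq k_j<p_j$. The forms of $\mathcal L$ have coefficients $0,\pm1$, hence
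\begin{equation}\label{eq:err}
|\Lambda(k)-P\Lambda(y)|\leq\eta P\sum_jy_j\qquad(\Lambda\in\mathcal L).
\end{equation}

\subsubsection{Satisfiable formulae}
Take a labelling which satisfies all the edges. Set $k_0=1$ and $k_{v,a_v}=1$, and let the other $k_j$ vanish. Then $\Lambda(k)=0$ for all $\Lambda\in\mathcal L$. By (\ref{eq:err}),
$$2t|\Lambda(y)|\leq2t\eta r/P\leq1/(4P)\leq y_0 .$$
So all the $L_i(y)$ lie in $[0,1)$, and $\Phi(y)$ equals (\ref{eq:sum}). This is at most $W/p_0+r/P\leq2W/p_0$. Hence $m_M\leq2W\alpha/p_0$.

\subsubsection{The converse}
Assume that $m_M\leq tW\alpha/p_0$. Since $T:=tW/p_0<1/(6t)$, some $y\neq0$ has $\Phi(y)\leq T$. Every variable is one of the forms $L_i$, so $\sum_jy_j\leq T$. Therefore $|L_i(y)|\leq(1+2t)T<1/2$ for all $i$. A negative $L_i(y)$ would have fractional part greater than $1/2$, which is impossible. So all the $L_i(y)$ are nonnegative, and again $\Phi(y)$ equals (\ref{eq:sum}).

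It follows that $k_0\leq t$ and $|\Lambda(y)|\leq y_0/(2t)\leq1/(2P)$. By (\ref{eq:err}),
$$|\Lambda(k)|\leq1/2+\eta tW=3/4\qquad(\Lambda\in\mathcal L).$$
Thus the integral vector $k\neq0$ is a zero of all the forms (\ref{eq:Lambda}). In particular $k_0\geq1$. The sets $A_v:=\{a:k_{v,a}>0\}$ have between $1$ and $t$ elements, and $\pi_\epsilon(A_v)=A_w$ for every edge $\epsilon=(v,w)$.

A random labelling from these sets satisfies each edge with probability at least $1/t$. By Theorem \ref{thm:LC}(iii) the formula is satisfiable. Hence an approximation of $m_M$ within the factor $t/2$ decides satisfiability. \qed

\section{Can one recognize the symmetric $\cS_M$?}

\subsection{}
A numerical semigroup is symmetric when it has exactly $(f+1)/2$ gaps, where $f$ is its Frobenius number. In \cite[\S7]{LN} it is shown that $\cS_M$ need not be symmetric, even for a numerically Gorenstein graph. The symmetric ones are studied further in \cite{BLN}. The next result limits the efficiency of any general criterion.

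\begin{thm}\label{thm:sym}
It is coNP--hard to decide from the Seifert invariants, written in binary, whether $\cS_M$ is symmetric.
\end{thm}

\begin{proof}
Let $(M,m)$ be an instance of the problem in Theorem \ref{thm:frobS}(a). By Theorem \ref{thm:gen}(c) the answer is immediate unless $m\geq3$ and $m\leq\gamma+\alpha\leq2m-2$, so we assume these inequalities. Then $f_{\cS_M}\leq2m-2$, and $N(\ell)\leq\ell/\alpha<2d$ for $\ell<2m$.

Define $M'$ by increasing $b_0$ by $2d$, and by adding $2d$ legs $(m,m-1)$ and $2d$ legs $(2m-2,1)$. Its orbifold Euler number is less than $e$, and its quasi--linear function is
$$N'(\ell)=N(\ell)+2d\Big(\Big\lfloor\frac\ell m\Big\rfloor-\Big\lceil\frac{\ell}{2m-2}\Big\rceil\Big).$$
The bracket is $-1$ for $0<\ell<m$ and for $\ell=2m-1$. It is $0$ for $m\leq\ell\leq2m-2$. It is nonnegative for $\ell\geq2m$, because $(j+1)m-1\leq j(2m-2)$ for $j\geq2$.

Hence the gaps of $\cS_{M'}$ are $1,\dots,m-1$, the integer $2m-1$, and the gaps of $\cS_M$ in $[m,2m-2]$. Its Frobenius number is $2m-1$. So $\cS_{M'}$ is symmetric if and only if it has $m$ gaps, that is, if and only if $f_{\cS_M}<m$.
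\end{proof}

\section{Problems}\label{s:prob}

\subsection{}
There is a wide range between Theorem \ref{thm:main} and Remark \ref{rem:barrier}.

\begin{question}
Is it hard to approximate $f_{G(a_1,\dots,a_n)}$ within a factor which grows faster than $\log\log n$?
\end{question}

For a numerically Gorenstein graph with $\mathfrak o=1$ one has $f_{\cS_M}=\gamma+\alpha$ \cite{LN}. By Theorem \ref{thm:frobS} the problem becomes NP--hard when the first hypothesis is dropped. We do not know what happens when only the second is dropped.

\begin{question}
Is $f_{\cS_M}$ computable in polynomial time for numerically Gorenstein graphs?
\end{question}

\end{document}
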